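\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\entropy}{\operatorname{entropy}}
\newcommand{\mcd}{\operatorname{mcd}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Entropy of Translators]{The Optimal Linear Bound for the Entropy of Translators with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White bounded the entropy of a compact translator with horizontal boundary by the sum of the maximal cone density and the entropy of that boundary. This paper finds the optimal linear inequality of that kind in each dimension, and extends it to arbitrary boundaries with an error term whose exponent is optimal. It also shows that White's bound is asymptotically attained in high dimensions, so the sum cannot be replaced by a maximum.
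\end{abstract}

\maketitle

\section{Introduction}

By Huisken's monotonicity formula~\cite{huisken}, the entropy of a closed surface moving by mean curvature flow is controlled by the initial surface. For a compact translator, the boundary plays the role of the initial surface. White~\cite[Theorem~3]{white} proved that if $M$ translates vertically and if $\partial M$ lies in a horizontal hyperplane, then
\begin{equation}\label{white-bound}
  \entropy(M)\le \mcd(\partial M)+\entropy(\partial M),
\end{equation}
where $\mcd(\partial M)$ is the supremum of the densities of cones over $\partial M$. The resulting area bounds are used in the construction of translating annuli~\cite{annuli}.

In this paper, we find the best linear inequality of the form~\eqref{white-bound}, and we remove the hypothesis on $\partial M$. Throughout, $m\ge 2$, $\omega_m$ is the volume of the unit $m$-ball, and
\[
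  \kappa_m:=\frac{m\,\omega_m\, m^{m/2}}{(2\pi e)^{(m-1)/2}}.
\]
Thus $\kappa_2=2\sqrt{2\pi/e}\approx 3.04$, $\kappa_3\approx 3.82$, and $\kappa_m/\sqrt{2em}\to 1$ as $m\to\infty$. For horizontal boundaries, we have

\begin{theorem}\label{horizontal-intro}
Let $M$ be a compact $m$-dimensional translator in $\RR^n$ with velocity $v\ee_n$. If $\partial M$ lies in a horizontal hyperplane, then
\begin{equation}\label{main-bound}
  \entropy(M)\le \mcd(\partial M)+\left(1-\frac1{\kappa_m}\right)\entropy(\partial M).
\end{equation}
Neither coefficient can be lowered, for any $m$.
\end{theorem}

We also show that $\entropy(\partial M)\le\kappa_m\mcd(\partial M)$; see Proposition~\ref{entropy-mcd}. Hence the cone density alone controls the translator:

\begin{corollary}\label{mcd-corollary}
Under the same hypotheses,
\[
  \entropy(M)\le \kappa_m\mcd(\partial M),
\]
and $\kappa_m$ is the best constant.
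\end{corollary}

We now turn to general boundaries. A {\bf translator} with velocity $v\ee_n$ will mean a smooth, compact, embedded manifold-with-boundary in $\RR^n$, not necessarily connected, whose mean curvature vector is the normal component of $v\ee_n$. Let
\[
  \rho_k(x,s):=(4\pi s)^{-k/2}\exp\left(-\frac{|x|^2}{4s}\right).
\]
The {\bf entropy} of a $k$-dimensional submanifold $S$ is the supremum of $\int_S\rho_k(x-z,s)$ over all $z\in\RR^n$ and $s>0$. If $\Sigma$ has dimension $m-1$, we let $\Theta(\Sigma,z)$ be the density at $z$, counting multiplicity, of the cone over $\Sigma$ with vertex $z$. The {\bf maximal cone density} is $\mcd(\Sigma):=\sup_{z\in\RR^n}\Theta(\Sigma,z)$. The {\bf height} of $\Sigma$ is $\max_\Sigma x_n-\min_\Sigma x_n$.

\begin{theorem}\label{general-intro}
Let $M$ be an $m$-dimensional translator in $\RR^n$ with velocity $v\ee_n$. Write $\partial M$ as a finite union of compact $(m-1)$-dimensional submanifolds $\Sigma_i$, possibly with boundary, and let $L_i$ be the height of $\Sigma_i$. Then
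\[
  \entropy(M)\le\sum_i\left[\left(1+C_m\sqrt{|v|L_i}\right)\mcd(\Sigma_i)
  +\left(1-\frac1{\kappa_m}\right)\entropy(\Sigma_i)\right],
\]
where $C_m$ depends only on $m$.
\end{theorem}

For example, if $\partial M$ consists of $k$ convex hypersurfaces of horizontal $m$-planes, then $\entropy(M)\le\kappa_m k$. For surfaces in $\RR^3$ this is less than $3.05\,k$, whereas \cite[Theorem~1]{white} gives $(1+\pi)k$. (For convex boundaries and large $m$, one does better by inserting Ball's $O(m^{1/4})$ bound for Gaussian perimeter~\cite{ball}.)

The next theorem says in what sense these results are optimal.

\begin{theorem}\label{sharp-intro}
\hfill
\begin{enumerate}[\upshape (i)]
\item\label{linear-item} Fix $m\ge2$ and $\alpha,\beta\in\RR$. The inequality
\[
  \entropy(M)\le\alpha\entropy(\partial M)+\beta\mcd(\partial M)
\]
holds for all $m$-dimensional translators with horizontal boundary, in all codimensions, if and only if $\beta\ge1$ and $\alpha\kappa_m+\beta\ge\kappa_m$.
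\item\label{high-item} For each $t>0$, there are translators $M_i$ with horizontal boundaries, of dimensions tending to infinity, such that
\[
  \frac{\entropy(\partial M_i)}{\mcd(\partial M_i)}\to t
  \qquad\text{and}\qquad
  \frac{\entropy(M_i)}{\mcd(\partial M_i)+\entropy(\partial M_i)}\to1.
\]
\item\label{height-item} For each $m\ge 2$, there are translators $M_i$ in $\RR^{m+1}$ with velocity $\ee_{m+1}$, whose boundaries have heights $L_i\to\infty$, such that $\entropy(M_i)\ge\frac12\sqrt{L_i}$ and
\[
  \mcd(\partial M_i)\le
  \begin{cases} C_m &\text{if $m\ge3$,}\\ C_2\log L_i&\text{if $m=2$.}\end{cases}
\]
\end{enumerate}
\end{theorem}

By~(\ref{linear-item}), every valid linear inequality follows from~\eqref{main-bound} together with $0\le\entropy(\partial M)\le\kappa_m\mcd(\partial M)$. By~(\ref{height-item}), the exponent $1/2$ in Theorem~\ref{general-intro} cannot be lowered. Assertion~(\ref{high-item}) rules out a natural guess. For $v=0$, the entropy of $M$ is at most $\mcd(\partial M)$ (see~\cite{EWW} and~\cite[\S4]{white-singularities}). For large $v$, Ilmanen's elliptic regularization~\cite{ilmanen} suggests the bound $\entropy(\partial M)$. One might therefore expect the larger of the two numbers to be a bound for all $v$. It is not.

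Our starting point is White's estimate of $\entropy(M)$ by the Gaussian area swept out by a rescaling of the boundary~\cite[\S2]{white}. White splits that area into a horizontal and a vertical part. We instead lower the vertex of the comparison cone by an amount that depends on the center and scale of the Gaussian. The cone then absorbs some of the vertical part, and H\"older's inequality shows that it absorbs enough. The pointwise comparison behind Proposition~\ref{entropy-mcd} is similar to one that Bernstein~\cite{bernstein} uses to bound entropy by conformal volume.

\begin{remark}
The examples that force the constant $\kappa_m$ have high codimension and many components. We do not determine the best constant in a fixed codimension, or the best nonlinear bound in a fixed dimension.
\end{remark}

\section{The Monotonicity Inequality}

We write $\ee=\ee_n$ and $\kappa=\kappa_m$, and we use $C$ for constants that depend only on $m$. Integrals over submanifolds are with respect to Hausdorff measure. The letter $\Sigma$ denotes a smooth, compact $(m-1)$-dimensional submanifold, possibly with boundary, and on $\Sigma$ the symbol $\perp$ denotes the component normal to $\Sigma$. We will use the standard formulas
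\begin{equation}\label{cone-formula}
  \int_0^\infty\rho_m(x,s)\,\frac{ds}{2s}=\frac1{m\omega_m|x|^m},
  \qquad
  \Theta(\Sigma,z)=\frac1{m\omega_m}\int_\Sigma\frac{|(x-z)^\perp|}{|x-z|^m}.
\end{equation}

Let
\[
  \phi(x,s):=\rho_m(x-s\ee,s)=\rho_m(x,s)\,e^{x_n/2-s/4},
\]
and let
\[
  Q(\Sigma):=\int_0^\infty\int_\Sigma\phi(x,s)\,\frac{|(x+s\ee)^\perp|}{2s}\,ds.
\]
This is the Gaussian area swept out by the surfaces $s^{-1/2}(\Sigma-s\ee)$. The following proposition is the translator case of White's estimate. We include the short proof.

\begin{proposition}\label{monotonicity}
If $M$ is an $m$-dimensional translator with velocity $\ee$, then
\[
  \entropy(M)\le\sup_{z\in\RR^n}Q(\partial M+z).
\]
If $M$ has velocity $0$, then $\entropy(M)\le\mcd(\partial M)$.
\end{proposition}

\begin{proof}
Let $Y=\phi\,(x+s\ee)/(2s)$. Write $(\cdot)^T$ and $(\cdot)^N$ for the components tangent and normal to $M$, so that $H=\ee^N$. Then
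\begin{align*}
  \Div_MY&=\phi\left(\frac m{2s}-\frac{|x^T|^2}{4s^2}+\frac{|\ee^T|^2}4\right),\\
  H\cdot Y&=\phi\left(\frac{\ee^N\cdot x^N}{2s}+\frac{|\ee^N|^2}2\right),\\
  \partial_s\phi&=\phi\left(-\frac m{2s}+\frac{|x|^2}{4s^2}-\frac14\right).
\end{align*}
The sum of the three is $\phi\,|(x+s\ee)^N|^2/(4s^2)\ge0$. By the divergence theorem,
\[
  -\frac d{ds}\int_M\phi\le\int_{\partial M}Y\cdot\nu\le\int_{\partial M}|Y^\perp|,
\]
where $\nu$ is the outward unit conormal. Since $M$ is compact, $\int_M\phi\to0$ as $s\to\infty$. Integrating over $[\tau,\infty)$ gives
\[
  \int_M\rho_m(x-\tau\ee,\tau)\le Q(\partial M).
\]
Applying this to all translates of $M$ and all $\tau>0$ proves the first assertion. For the second, replace $\ee$ by $0$ and use~\eqref{cone-formula}.
\end{proof}

If $v\ne0$, we can reflect and dilate to make $v=1$, and this does not change $|v|L_i$. Thus Theorem~\ref{general-intro} and the inequality~\eqref{main-bound} reduce to estimates for $Q(\Sigma)$. For those estimates, we suppose that
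\[
  \Sigma\subset\{x: x_n\in I\},\qquad I=[b-L,b],
\]
and we abbreviate
\[
  c=\mcd(\Sigma),\qquad \lambda=\entropy(\Sigma).
\]

Define
\[
  U(x):=\int_0^\infty\phi(x,s)\,\frac{ds}{2s},
  \qquad
  w_I(s):=(4\pi s)^{-1/2}\exp\left(-\frac{\dist(s,I)^2}{4s}\right),
\]
and write $w_b$ for $w_{\{b\}}$. If $y$ is the point of $I$ closest to $s$, then $|x-s\ee|^2\ge|x-y\ee|^2+\dist(s,I)^2$ on $\Sigma$. Hence for all $s,s'>0$,
\begin{equation}\label{slab}
  \int_\Sigma\rho_m(x-s\ee,s')\le\lambda\,(4\pi s')^{-1/2}\exp\left(-\frac{\dist(s,I)^2}{4s'}\right).
\end{equation}
For $q\ge0$, we have $|(x+s\ee)^\perp|\le|(x-q\ee)^\perp|+q+s$. Therefore
\begin{equation}\label{splitting}
  Q(\Sigma)\le\int_\Sigma U(x)\,|(x-q\ee)^\perp|+\lambda\int_0^\infty\frac{q+s}{2s}\,w_I(s)\,ds.
\end{equation}

For $b>0$, the substitution $y=(s-b)/\sqrt s$ gives
\begin{equation}\label{halves}
  \int_0^b\frac{b+s}{2s}\,w_b\,ds=\int_b^\infty\frac{b+s}{2s}\,w_b\,ds=\frac12.
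\end{equation}
The substitution $s\mapsto b^2/s$ interchanges the two integrals in the next formula, so
\begin{equation}\label{masses}
  \int_0^\infty w_b\,ds=\int_0^\infty\frac bs\,w_b\,ds=1.
\end{equation}
For $b\le0$, we have $\int_0^\infty w_b\le\int_0^\infty w_0=1$.

\begin{lemma}\label{low}
For all $b$ and $L$, we have $Q(\Sigma)\le e^{b/2}\left(c+\frac12\lambda\right)$.
\end{lemma}

\begin{proof}
On $\Sigma$, we have $\phi\le e^{b/2}e^{-s/4}\rho_m(x,s)$ and $|(x+s\ee)^\perp|\le|x^\perp|+s$. By~\eqref{cone-formula}, the term $|x^\perp|$ contributes at most $e^{b/2}\Theta(\Sigma,0)$. The term $s$ contributes at most $\frac12e^{b/2}\lambda\int_0^\infty w_0$.
\end{proof}

\section{Entropy and Cone Density}

By Crofton's formula in the sphere, for $z\notin\Sigma$,
\begin{equation}\label{crofton}
  \Theta(\Sigma,z)=\tfrac12\,\EE\,\#\bigl(\Sigma\cap(z+W)\bigr),
\end{equation}
where $W$ is a uniformly distributed linear subspace of codimension $m-1$. In particular, a convex hypersurface of an $m$-plane has maximal cone density at most $1$.

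\begin{lemma}\label{extra-dimension}
Regard $\Sigma\subset\RR^n$ as a subset of $\RR^n\times\{0\}\subset\RR^{n+1}$. Then for $z\in\RR^n$ and $h>0$,
\[
  \Theta(\Sigma,(z,h))\le\sup_{z'\in\RR^n}\Theta(\Sigma,z').
\]
\end{lemma}

\begin{proof}
Let $G$ be an $(m-1)\times n$ matrix and $g$ a vector in $\RR^{m-1}$, all of whose entries are independent standard Gaussians. The kernel of the matrix $(G\ g)$ is uniformly distributed. Its translate through $(z,h)$ meets $\RR^n$ in the plane
\[
  P=\{x: G(x-z)=hg\}.
\]
The distance from $z$ to $P$ is $R|g|$, where $R$ depends only on $h$, $G$ and $g/|g|$. Thus $R$ is independent of $|g|$.

Let $Z$ be a standard Gaussian vector in $\RR^n$ and let $W\subset\RR^n$ be as in~\eqref{crofton}, with $R$, $Z$, $W$ independent. The distance from $z$ to the plane $P'=z+RZ+W$ also has the law of $R|g|$. The laws of $P$ and of $P'$ are both invariant under the orthogonal group centered at $z$, so they are equal. Applying~\eqref{crofton} in $\RR^{n+1}$ and in $\RR^n$ gives $\Theta(\Sigma,(z,h))=\EE\,\Theta(\Sigma,z+RZ)$.
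\end{proof}

\begin{proposition}\label{entropy-mcd}
Every $\Sigma$ satisfies $\entropy(\Sigma)\le\kappa_m\mcd(\Sigma)$.
\end{proposition}

\begin{proof}
The function $(r^2+2s)^{m/2}e^{-r^2/4s}$ of $r$ has its maximum at $r^2=2(m-1)s$. Evaluating it there gives
\begin{equation}\label{tangency}
  \rho_{m-1}(x,s)\le\kappa_m\,\frac{h}{m\omega_m(|x|^2+h^2)^{m/2}},\qquad h=\sqrt{2s},
\end{equation}
with equality when $|x|^2=2(m-1)s$. The normal component of $(x-z,-h)$ has length at least $h$. Hence by~\eqref{cone-formula},
\[
  \int_\Sigma\rho_{m-1}(x-z,s)\le\kappa_m\,\Theta(\Sigma,(z,h)).
\]
Now use Lemma~\ref{extra-dimension}.
\end{proof}

As a consequence,
\begin{equation}\label{trade}
  \frac{\kappa\theta}2\,c+\left(1-\frac\theta2\right)\lambda\le c+\left(1-\frac1\kappa\right)\lambda
  \qquad\text{if $\theta\le\frac2\kappa$,}
\end{equation}
since the difference of the two sides is $(1-\kappa\theta/2)(c-\lambda/\kappa)$.

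\section{Horizontal Boundaries}

Let $a=m/2\ge1$. Define $\mu$ by
\[
  \Gamma(N)=\sqrt{2\pi}\,N^{N-1/2}e^{-N+\mu(N)}.
\]
By Binet's formula~\cite[\S12.31]{WW}, $\mu$ is the Laplace transform of a function with values in $(0,\frac1{12}]$. Thus $\mu$ is positive, decreasing and convex, $\mu(N)\le1/(12N)$, and $\mu'$ is bounded on $[1,\infty)$. Since $m\omega_m=2\pi^a/\Gamma(a)$,
\begin{equation}\label{kappa-formula}
  K:=\frac{\kappa^2}4=e\,a\,e^{-2\mu(a)}\ge e^{5/6}a>2a.
\end{equation}
In particular, $2<\kappa_m<\sqrt{2em}$. For $\xi\ge0$, let
\[
  \Psi(\xi):=\left(\frac aN\right)^{1/2}\exp\left(\frac{a\mu(N)}N-\mu(a)\right),
  \qquad N=a+\xi.
\]

\begin{theorem}\label{horizontal}
If $\Sigma$ lies in the hyperplane $x_n=b$, then
\[
  Q(\Sigma)\le c+\left(1-\frac1\kappa\right)\lambda.
\]
\end{theorem}

\begin{proof}
If $b\le0$, this follows from Lemma~\ref{low}, since $\kappa>2$. Suppose $b>0$. Let $\theta\in(0,2/\kappa]$ be given by Lemma~\ref{vertex} below, and let $q=(1-\theta)b$. Then $2bq-q^2=b^2(1-\theta^2)$. By Lemmas~\ref{holder} and~\ref{vertex},
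\[
  U(x)\le\frac{\kappa\theta}2\cdot\frac1{m\omega_m|x-q\ee|^m}\qquad\text{for $x\in\Sigma$.}
\]
Thus the first term in~\eqref{splitting} is at most $\frac{\kappa\theta}2\Theta(\Sigma,q\ee)$. By~\eqref{masses}, the second term is
\[
  \left(\frac q{2b}+\frac12\right)\lambda=\left(1-\frac\theta2\right)\lambda.
\]
The theorem now follows from~\eqref{trade}.
\end{proof}

\begin{lemma}\label{holder}
Suppose that $x_n=y\ge q>0$ and $x\ne q\ee$. Let $\xi=\frac12\sqrt{2yq-q^2}$. Then
\[
  m\omega_m|x-q\ee|^m\,U(x)\le e^{y/2-\xi}\,\Psi(\xi).
\]
\end{lemma}

\begin{proof}
Since $|x-s\ee|^2=|x-q\ee|^2+s^2-2ys+4\xi^2$,
\[
  \phi(x,s)=\rho_m(x-q\ee,s)\exp\left(\frac y2-\frac s4-\frac{\xi^2}s\right).
\]
Substitute $s=2\xi e^{-\sigma}$. Then
\[
  \frac s4+\frac{\xi^2}s=\xi\cosh\sigma\ge\xi+\frac{\xi\sigma^2}2,
\]
and the measure $m\omega_m|x-q\ee|^m\rho_m(x-q\ee,s)\,ds/(2s)$ becomes $f(\sigma+\sigma_0)\,d\sigma$, where
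\[
  f(\sigma)=\frac{\exp(a\sigma-e^\sigma)}{\Gamma(a)},\qquad e^{\sigma_0}=\frac{|x-q\ee|^2}{8\xi}.
\]
It therefore suffices to show that
\[
  \int_\RR f(\sigma+\sigma_0)\,e^{-\xi\sigma^2/2}\,d\sigma\le\Psi(\xi).
\]
Let $N=a+\xi$, and use H\"older's inequality with the exponents $p=N/a$ and $p'=N/\xi$. We have
\begin{align*}
  \int_\RR f^p&=\frac{\Gamma(N)}{p^N\,\Gamma(a)^p}
  =\sqrt{\frac{2\pi}N}\,e^{\mu(N)}\left(\sqrt{\frac a{2\pi}}\,e^{-\mu(a)}\right)^p,\\
  \int_\RR e^{-p'\xi\sigma^2/2}\,d\sigma&=\sqrt{\frac{2\pi}N}.
\end{align*}
The product of the two norms is exactly $\Psi(\xi)$.
\end{proof}

\begin{lemma}\label{vertex}
For every $b>0$, there are $\xi>0$ and $\theta\in(0,2/\kappa]$ such that
\begin{equation}\label{vertex-choice}
  \theta^{-2}=\max\{K,a+\xi\},\qquad \xi=\frac b2\sqrt{1-\theta^2},
\end{equation}
and
\begin{equation}\label{vertex-bound}
  e^{b/2-\xi}\,\Psi(\xi)\le\frac{\kappa\theta}2.
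\end{equation}
\end{lemma}

\begin{proof}
Define $\theta$ as a function of $\xi\ge0$ by the first equation in~\eqref{vertex-choice}. Then $\theta\le K^{-1/2}=2/\kappa<1$. The continuous function $2\xi(1-\theta^2)^{-1/2}$ vanishes at $0$ and is unbounded, so it takes the value $b$. This gives~\eqref{vertex-choice}.

Let $N=a+\xi$. Taking logarithms and using~\eqref{kappa-formula}, we see that~\eqref{vertex-bound} is equivalent to
\begin{equation}\label{log-form}
  \xi\left(\frac1{\sqrt{1-\theta^2}}-1\right)+\frac{a\mu(N)}N\le\frac12\log(e\theta^2N).
\end{equation}
We prove~\eqref{log-form} for all $\xi\ge0$.

Suppose that $N\ge K$. Then $\theta^2=1/N$, so the right side is $\frac12$. Since $N>2$, we have $\sqrt{N(N-1)}\ge N-\frac23$, and hence
\[
  \frac1{\sqrt{1-\theta^2}}-1=\frac1{N-1+\sqrt{N(N-1)}}\le\frac1{2N-\frac53}.
\]
Since $a\ge1$, the first term in~\eqref{log-form} is therefore at most
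\[
  \frac{N-a}{2N-\frac53}=\frac12-\frac{a-\frac56}{2N-\frac53}\le\frac12-\frac a{12N}.
\]
As $\mu(N)\le\frac1{12}$, this proves~\eqref{log-form}.

On the interval $a\le N\le K$, we have $\theta^2=1/K$. There the left side of~\eqref{log-form} is a convex function of $N$, because $\mu(N)$ and $1/N$ are positive, decreasing and convex. The right side is concave. At $N=a$, both sides equal $\mu(a)$ by~\eqref{kappa-formula}, and at $N=K$ we have just proved the inequality. Thus it holds on the whole interval.
\end{proof}

\section{Boundaries of Positive Height}

The next theorem, together with Proposition~\ref{monotonicity}, proves Theorem~\ref{general-intro}.

\begin{theorem}\label{general}
If $\Sigma$ has height $L$, then
\[
  Q(\Sigma)\le c+\left(1-\frac1\kappa\right)\lambda+C\sqrt L\,c.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{horizontal}, we may assume that $L>0$. We will use $\lambda\le\kappa c$ without comment. Let $L_0=1/(K+1)$.

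\smallskip
{\bf Case 1: $L\le L_0$ and $b\le\sqrt L$.} Here $e^{b/2}\le1+\sqrt L$, so the assertion follows from Lemma~\ref{low}.

\smallskip
{\bf Case 2: $L\le L_0$ and $b>\sqrt L$.} Let $\theta$ be as in Lemma~\ref{vertex}, and let $q=(1-\theta)b$ and $b'=b-L$. By~\eqref{vertex-choice}, $\theta^{-2}\le K+b/2$. Since $b^2/(K+b/2)$ increases with $b$,
\[
  (\theta b)^2\ge\frac{b^2}{K+b/2}\ge\frac L{K+1}\ge L^2.
\]
Thus $b'-q=\theta b-L\ge0$.

For $y\in I$, let $\xi(y)=\frac12\sqrt{2yq-q^2}$. Then $\xi(y)\ge q/2$, so $\xi'(y)=q/(4\xi(y))$ lies in $(0,\frac12]$. Hence $y/2-\xi(y)\le b/2-\xi(b)$ and $0\le\xi(b)-\xi(y)\le L/2$. The derivative of $\log\Psi$ is bounded on $[0,\infty)$, so by~\eqref{vertex-bound},
\[
  e^{y/2-\xi(y)}\,\Psi(\xi(y))\le e^{CL}\,\frac{\kappa\theta}2.
\]
By Lemma~\ref{holder}, the first term in~\eqref{splitting} is at most $(\frac{\kappa\theta}2+CL)\,c$.

For the second term, write $q+s=(b'+s)-(b'-q)$. By~\eqref{halves}, each of the intervals $(0,b')$ and $(b,\infty)$ contributes at most $\frac12$ to the integral of $\frac{b'+s}{2s}w_I$. The interval $I$ contributes at most $\int_I(4\pi s)^{-1/2}\,ds\le\sqrt L$. Also, $w_I\ge w_b$, so by~\eqref{masses},
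\[
  \int_0^\infty\frac{b'-q}{2s}\,w_I\,ds\ge\frac{\theta b-L}{2b}\ge\frac\theta2-\sqrt L.
\]
Thus the second term in~\eqref{splitting} is at most $(1-\frac\theta2+2\sqrt L)\lambda$. Now use~\eqref{trade}.

\smallskip
{\bf Case 3: $L>L_0$.} It suffices to show that $Q(\Sigma)\le C(1+\sqrt L)\,c$. For $s\le1$, the inequality $|x-s\ee|^2\ge\frac12|x|^2-s^2$ gives $\phi(x,s)\le C\rho_m(x,2s)$. As in the proof of Lemma~\ref{low}, those $s$ contribute at most $C(c+\lambda)$ to $Q(\Sigma)$. For $s\ge1$,
\[
  \phi\,\frac{|x+s\ee|}{2s}\le\phi\left(1+\frac{|x-s\ee|}{\sqrt s}\right)\le C\rho_m(x-s\ee,2s).
\]
By~\eqref{slab}, those $s$ contribute at most
\[
  C\lambda\int_0^\infty(8\pi s)^{-1/2}e^{-\dist(s,I)^2/8s}\,ds
  =C\lambda\int_0^\infty w_{I/2}\,ds.
\]
Outside the interval $I/2$, the function $w_{I/2}$ is at most $w_{(b-L)/2}+w_{b/2}$. Hence the last integral is at most $2+\sqrt L$.
\end{proof}

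\section{Examples}

In this section, we prove Theorem~\ref{sharp-intro}. The optimality statements in Theorem~\ref{horizontal-intro} and Corollary~\ref{mcd-corollary} are special cases of its first assertion.

We use two kinds of translators in $\RR^{m+1}$. The first is the bowl soliton~\cite{AW,CSS}. It is the graph of a smooth, entire function $u(|x|)$, where $u(0)=u'(0)=0$ and
\[
  u''=(1+u'^2)\left(1-(m-1)\frac{u'}r\right).
\]
We have $u''(0)=1/m$, and $u''=0$ wherever $u'=r/(m-1)$. Thus $u'<r/(m-1)$ for all $r>0$. The equation then gives $(r^{m-1}u')'\ge r^{m-1}$, so
\begin{equation}\label{bowl}
  \frac{r^2}{2m}\le u(r)\le\frac{r^2}{2(m-1)}.
\end{equation}
For $v,R>0$, the {\bf cap} of radius $R$ is the graph of $v^{-1}(u(v|x|)-u(vR))$ over $\{|x|\le R\}$. It translates with velocity $v\ee$.

The second kind is the graph of the solution of
\begin{equation}\label{dirichlet}
  \left(\delta_{ij}-\frac{f_if_j}{1+|Df|^2}\right)f_{ij}=v\ \text{ in $E$},\qquad f=0\ \text{ on $\partial E$},
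\end{equation}
where $E\subset\RR^m$ is a solid ellipsoid and $v>0$. A smooth solution exists by the Leray--Schauder method~\cite[Theorem~13.8]{GT}. Indeed, caps over balls that contain $E$ and touch $\partial E$ are barriers at the boundary, and the maximum principle for $Df$ then gives a global $C^1$ bound.

Suppose $M\subset\RR^{m+1}$ has boundary $\Sigma\subset\RR^m\times\{0\}$. We will use the following quantities, whose centers are confined to the vertical axis:
\begin{gather*}
  F_d(M):=\int_M\rho_m(x+d\ee,1),\\
  \lambda_0(\Sigma):=\sup_{s>0}\int_\Sigma\rho_{m-1}(x,s),\qquad
  c_0(\Sigma):=\sup_{h\ge0}\Theta(\Sigma,h\ee).
\end{gather*}
The next lemma shows that in high codimension, these are the only centers that matter.

\begin{lemma}\label{sums}
Let $M_1,\dots,M_J$ be translators in $\RR^{m+1}$ with the same velocity $v\ee$, whose boundaries $\Sigma_j$ are ellipsoids in $\RR^m\times\{0\}$. Let $d\in\RR$ and $\eps>0$. For all large $N$, some Euclidean space contains an $m$-dimensional translator $M$ with horizontal boundary such that
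\begin{align*}
  \entropy(M)&\ge(1-\eps)N\sum_jF_d(M_j),\\
  \entropy(\partial M)&\le(1+\eps)N\,\lambda_0(\cup_j\Sigma_j),\\
  \mcd(\partial M)&\le(1+\eps)N\sum_jc_0(\Sigma_j).
\end{align*}
Here $\cup_j\Sigma_j$ is counted with multiplicity.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Take $NJ$ mutually orthogonal horizontal subspaces $V_i$, each identified with $\RR^m\times\RR$. In each $V_i\times\RR\ee$, place a copy of one of the $M_j$, displaced by $\delta$ in the extra horizontal direction. Use each $M_j$ exactly $N$ times, and let $M$ be the union. The horizontal projection of the $i$th copy lies in $V_i\setminus\{0\}$, so the copies are disjoint. The displacement multiplies $F_d$ by $e^{-\delta^2/4}$, which gives the first inequality.

Let $z$ be any point, and let $z_i$ be its projection to $V_i$. Call $i$ good if $|z_i|\le\delta|z|$. At most $\delta^{-2}$ indices are not good, and each of those contributes at most $1$ to a cone density and at most $\kappa$ to a Gaussian integral.

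Suppose that $i$ is good. Let $x$ be a boundary point of the $i$th copy, corresponding to $x'\in\Sigma_j$, and let $h^2=|z|^2+\delta^2$. Since $x$ and $x^\perp$ lie in $V_i$,
\begin{align*}
  |x-z|^2&\ge(1-\delta)(|x|^2+|z|^2)=(1-\delta)(|x'|^2+h^2),\\
  |(x-z)^\perp|^2&\le(1+\delta)(|x^\perp|^2+|z|^2)=(1+\delta)(|x'^\perp|^2+h^2).
\end{align*}
By~\eqref{cone-formula}, this copy contributes at most $(1+\delta)^{1/2}(1-\delta)^{-m/2}c_0(\Sigma_j)$ to $\Theta(\partial M,z)$. Likewise,
\[
  \rho_{m-1}(x-z,s)\le(1-\delta)^{-(m-1)/2}\rho_{m-1}\left(x',\frac s{1-\delta}\right).
\]
Sum over $i$, choosing first $\delta$ small and then $N$ large.
\end{proof}

Next we construct boundaries that nearly give equality in~\eqref{tangency}. They are small, thin ellipsoids seen edge-on from the origin.

\begin{lemma}\label{pancake}
Let $k\ge2$ and $0<\eps<1$. There are positive numbers $\gamma$, $d$ and $v$ with the following property. For every $m\ge k$, there is a translator $M\subset\RR^{m+1}$ with velocity $v\ee$, bounded by an ellipsoid $\Sigma\subset\RR^m\times\{0\}$, such that
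\[
  F_d(M)\ge(1-\eps)\gamma,\qquad
  \lambda_0(\Sigma)\le(1+\eps)\gamma,\qquad
  c_0(\Sigma)\le(1+\eps)\frac\gamma{\kappa_k}.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in\RR^{k-1}$ with $|x_0|=r:=\sqrt{2(k-1)}$. For small $\eta>0$ and $x=(x',x_k)\in\RR^k$, let
\[
  P(x)=\frac{|x'-x_0|^2}{\eta^2}+\frac{x_k^2}{\eta^4},\qquad D=\{P\le1\},\qquad
  \gamma=2\omega_{k-1}\eta^{k-1}\rho_{k-1}(x_0,1).
\]
Let $\nu$ be the unit normal to $\partial D$. The integral of $|\nu_i|$ is twice the volume of the $i$th coordinate projection of $D$. This is $2\omega_{k-1}\eta^{k-1}$ for $i=k$, and $O(\eta^k)$ for $i<k$. Hence
\[
  \area(\partial D)=2\omega_{k-1}\eta^{k-1}+O(\eta^k),\qquad
  \int_{\partial D}|x^\perp|=O(\eta^k).
\]
By the equality case of~\eqref{tangency}, for $x\ne0$,
\[
  \sup_{s>0}\rho_{k-1}(x,s)
  =\kappa_k\sup_{h>0}\frac h{k\omega_k(|x|^2+h^2)^{k/2}}
  =\left(\frac r{|x|}\right)^{k-1}\rho_{k-1}(x_0,1).
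\]
On $\partial D$, we have $|x|\ge r-\eta$ and $|(x-h\ee)^\perp|\le h+|x^\perp|$. Thus for small $\eta$,
\begin{equation}\label{pancake-bounds}
  \lambda_0(\partial D)\le\left(1+\frac\eps2\right)\gamma,\qquad
  c_0(\partial D)\le\left(1+\frac\eps2\right)\frac\gamma{\kappa_k}.
\end{equation}
Fix $\eta$ and $\delta\in(0,1)$ small and $d$ large, so that~\eqref{pancake-bounds} holds and
\begin{equation}\label{walls}
  2e^{-\eta^4/4}\int_{|x'-x_0|\le(1-\delta)\eta}\rho_{k-1}(x',1)\,dx'
  \int_{-d}^d\rho_1(y,1)\,dy\ge\left(1-\frac\eps2\right)\gamma.
\end{equation}
Then fix $v>8d\,\Delta P/\delta$. (The Laplacian $\Delta P$ is a constant.)

Given $m\ge k$ and a large $T$, let
\[
  \tilde P(x,z)=P(x)+\frac{|z|^2}{T^2}\quad(z\in\RR^{m-k}),\qquad
  E=\{\tilde P\le1\},\qquad\Sigma=\partial E.
\]
If $m=k$, then $\Sigma=\partial D$ and~\eqref{pancake-bounds} applies directly. Otherwise, $\Sigma$ converges smoothly on compact sets to $\partial D\times\RR^{m-k}$ as $T\to\infty$. By Fubini's theorem and~\eqref{cone-formula}, that cylinder has the same $\lambda_0$ and $c_0$ as $\partial D$. The integrands that define $\lambda_0$ and $c_0$ are equicontinuous on compact sets away from the origin, and they are at most $C|x|^{1-m}$, uniformly in $s$ and $h$. By convexity,
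\[
  \area(\Sigma\cap\BB(0,R))\le\area\,\partial\bigl(D\times\BB^{m-k}(0,R)\bigr)=O(R^{m-k})
\]
for $R\ge1$, uniformly in $T$. Since $k\ge2$, the tails of the integrals are uniformly small. Hence $\lambda_0(\Sigma)\to\lambda_0(\partial D)$ and $c_0(\Sigma)\to c_0(\partial D)$. This gives the two upper bounds for large $T$.

Let $M$ be the graph of the solution $f$ of~\eqref{dirichlet}. The function $v(\tilde P-1)/\Delta\tilde P$ is convex and has Laplacian $v$, so it is a supersolution. For large $T$, we have $\Delta\tilde P\le2\Delta P$, and hence
\[
  f\le\frac{v(\tilde P-1)}{2\Delta P}.
\]
Suppose that $|x'-x_0|\le(1-\delta)\eta$ and $|z|^2\le\delta T^2/2$. Then $\tilde P(x',0,z)\le1-\delta/2$, so $f(x',0,z)<-2d$. Thus for each $y\in(-2d,0)$, the line through $(x',0,z,y)$ in the $x_k$ direction meets $M$ at least twice, at points where $|x_k|\le\eta^2$. Projection along these lines does not increase area. Therefore $F_d(M)$ is at least the left side of~\eqref{walls} times
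\[
  \int_{|z|^2\le\delta T^2/2}\rho_{m-k}(z,1)\,dz.
\]
This factor tends to $1$ as $T\to\infty$, and it is absent if $m=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-intro}{\upshape(\ref{linear-item})}]
Write $\lambda$ and $c$ for the entropy and maximal cone density of $\partial M$. The conditions on $\alpha$ and $\beta$ say that
\[
  \alpha\lambda+\beta c\ge c+(1-1/\kappa)\lambda
\]
when $\lambda=0$ and when $\lambda=\kappa c$. By linearity, the same is then true for $0\le\lambda\le\kappa c$. Thus the conditions are sufficient, by~\eqref{main-bound} and Proposition~\ref{entropy-mcd}.

Lemmas~\ref{sums} and~\ref{pancake}, with $k=m$ and $J=1$, give translators with
\[
  \frac{\entropy(M)}c\ge\left(\frac{1-\eps}{1+\eps}\right)^2\kappa.
\]
By~\eqref{main-bound} and Proposition~\ref{entropy-mcd}, both $\entropy(M)/c$ and $\lambda/c$ tend to $\kappa$ as $\eps\to0$. Hence $\alpha\kappa+\beta\ge\kappa$ is necessary.

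Now let $M$ be the union of the caps of radii $2,4,\dots,2^N$ with velocity $v\ee$. They are disjoint, and $c=N$. In any ball of radius $r$, the boundary spheres of radius at most $8r$ have total area at most $Cr^{m-1}$, and at most one of the other spheres meets the ball. Thus $\partial M$ has area at most $Cr^{m-1}$ in every such ball. It follows that $\lambda\le C$, independently of $N$. As $v\to0$, the caps converge smoothly to flat disks through the origin, so $\liminf\entropy(M)\ge N$. Letting $N\to\infty$ shows that $\beta\ge1$ is necessary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-intro}{\upshape(\ref{high-item})}]
Let $0<\eps<1$. Choose $k$ with $\kappa_k>1/\eps$, and let $\gamma$, $d$ and $v$ be as in Lemma~\ref{pancake}. Choose integers $J\ge(\gamma+3)/\eps$ and $J'$ with $tJ\le J'\gamma\le(t+\eps)J$, and choose distinct numbers $\eta_1,\dots,\eta_J\in(0,\eps)$. None of these choices depends on $m$.

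Let $B_j\subset\RR^{m+1}$ be the cap with velocity $v\ee$ and radius $R_j$, where
\[
  R_j^2=2m\left(1+\frac{d+\eta_j}v\right).
\]
With respect to the probability measure $\rho_m(x,1)\,dx$ on $\RR^m$, the ratio $|x|^2/(2m)$ tends to $1$ in probability as $m\to\infty$. Thus $|x|<R_j$ with probability tending to $1$. By~\eqref{bowl}, the last coordinate of the point of $B_j$ over $x$ tends to $-d-\eta_j$ in probability. Therefore
\[
  \liminf_{m\to\infty}F_d(B_j)\ge e^{-\eta_j^2/4}>1-\eps.
\]
Of course $c_0(\partial B_j)\le1$. Moreover,
\[
  \int_{\partial B_j}\rho_{m-1}(x,s)=\Lambda_m\left(\zeta_je^{1-\zeta_j}\right)^{(m-1)/2},
  \qquad\zeta_j=\frac{R_j^2}{2(m-1)s},
\]
where
\[
  \Lambda_m=m\omega_m\left(\frac{m-1}{2\pi e}\right)^{(m-1)/2}\le\frac{\kappa_m}{\sqrt m}<\sqrt{2e}.
\]
For $i\ne j$, the ratio $\zeta_i/\zeta_j$ is not $1$, and it does not depend on $m$ or $s$. Hence there is a fixed neighborhood of $1$ that never contains more than one of the $\zeta_j$. Outside that neighborhood, $\zeta e^{1-\zeta}$ is bounded by a constant less than $1$. It follows that $\lambda_0(\cup_j\partial B_j)\le3$ for large $m$.

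Fix such a large $m$. Apply Lemma~\ref{sums} to $B_1,\dots,B_J$ together with $J'$ copies of the translator in Lemma~\ref{pancake}. We get a translator $M$ with
\begin{align*}
  \entropy(M)&\ge(t+1-O(\eps))\,NJ,\\
  \entropy(\partial M)&\le(t+O(\eps))\,NJ,\\
  \mcd(\partial M)&\le(1+O(\eps))\,NJ,
\end{align*}
where the error terms depend only on $t$ and $\eps$. By~\eqref{white-bound}, each of these is an equality up to an error $O(\eps)NJ$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-intro}{\upshape(\ref{height-item})}]
Let $N\ge2$ and $0<\eps<1/N$. For $1\le j\le N$, take the part of the bowl soliton where $x_{m+1}\le j^2$, and translate it by $j\eps\ee$. Let $M$ be the union of these $N$ disjoint pieces. The height of $\partial M$ is between $N^2-1$ and $N^2$. When $\eps=0$, all $N$ pieces pass through the origin, so $\entropy(M)\ge N/2$ for small $\eps$.

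The boundary of the $j$th piece is a sphere $S_j$ in the hyperplane $x_{m+1}=y_j:=j^2+j\eps$. By~\eqref{bowl}, its radius is at most $j\sqrt{2m}$. Given $z$, let $y_i$ be the level closest to $z_{m+1}$. For $j\ne i$,
\[
  \dist(z,S_j)\ge\tfrac12|y_j-y_i|\ge\tfrac12\,j\,|j-i|.
\]
By~\eqref{cone-formula},
\[
  \Theta(\partial M,z)\le1+\sum_{j\ne i}\left(\frac{2\sqrt{2m}}{|j-i|}\right)^{m-1}.
\]
The right side is at most $C$ if $m\ge3$, and at most $C\log N$ if $m=2$.
\end{proof}

\end{document}
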